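\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\ME}{\mathbf E}
\newcommand{\MP}{\mathbf P}
\newcommand{\MQ}{\mathbf Q}
\newcommand{\CF}{\mathcal F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\newcommand{\mP}{\mathbf p}
\newcommand{\md}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eqd}{\stackrel{d}{=}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Law}{Law}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
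\newtheorem{exm}{Example}

\begin{document}

\title[A Short Proof of Stationarity]
{A Short Proof of Stationarity for\\ Infinite Systems of Competing Brownian Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider infinitely many Brownian particles on the line, with square-summable drifts assigned by rank. Sarantsev and Tsai (2017) found a one-parameter family of product-of-exponentials stationary distributions for the gaps, and computed the mean displacement of the ranked particles. We give a short, self-contained proof of their theorem. We freeze one particle and use it as a mirror for the particles below it. This preserves their distribution exactly, and one small Girsanov transformation turns the mirrored system into the infinite one. No local times, comparison theorems or compactness arguments are used. The proof shows that the whole ranked configuration, suitably centered, is stationary in a moving frame.
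\end{abstract}

\maketitle

\section{Introduction and Main Results}

In the \emph{infinite Atlas model}, particles $X_1,X_2,\ldots$ on the real line are driven by independent Brownian motions $W_1,W_2,\ldots$, and whichever particle is currently lowest is pushed upward at unit speed:
\begin{equation}\label{eq:atlas}
\md X_i(t)=1\Big(X_i(t)=\min_{j\ge1}X_j(t)\Big)\md t+\md W_i(t),\quad i=1,2,\ldots
\end{equation}
Pal and Pitman \cite{PP} found a stationary distribution for the gaps in this model and conjectured that there is no other. Sarantsev and Tsai \cite{ST} disproved the conjecture by exhibiting a continuum of them, for \eqref{eq:atlas} and for general rank-based drifts. The purpose of this note is to give a simpler proof of their theorem, under the same hypotheses.

\subsection{Infinite systems of competing Brownian particles}

We write $\|\cdot\|$ for the Euclidean or $\ell^2$ norm. Fix \emph{drift coefficients} $g=(g_k)_{k\ge1}$ with
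\begin{equation}\label{eq:drifts}
\|g\|^2=\sum_{k=1}^\infty g_k^2<\infty.
\end{equation}
A finite or infinite real sequence $x=(x_i)$ is \emph{rankable} if some permutation $\mP_x$ of its indices puts it in nondecreasing order, with ties listed by increasing index. Finite sequences are rankable, and so are sequences tending to $+\infty$. For rankable $x$, set
\[
x_{(k)}:=x_{\mP_x(k)},\qquad b_i(x):=g_k\ \text{ if }\ i=\mP_x(k).
\]
For other $x$, set $b(x):=0$. In all cases $\|b(x)\|\le\|g\|$, and $b(x)$ does not change when all coordinates of $x$ are shifted by the same amount. Brownian motions are always standard, and are taken with respect to the filtration $(\CF_t)_{t\ge0}$ of the underlying probability space.

\begin{defn}
An \emph{infinite system of competing Brownian particles} is a sequence $X=(X_i)_{i\ge1}$ of continuous adapted processes, rankable at all times, such that
\begin{equation}\label{eq:CBP}
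\md X_i(t)=b_i(X(t))\,\md t+\md W_i(t),\quad i=1,2,\ldots,
\end{equation}
for independent Brownian motions $W_i$. The index $i$ is the \emph{name} of the particle $X_i$. The \emph{ranked particles} are $Y_k(t):=X_{(k)}(t)$, and the \emph{gap process} $Z=(Z_k)_{k\ge1}$ is given by $Z_k:=Y_{k+1}-Y_k$. After a translation and a renaming, we may and do assume that $0=X_1(0)\le X_2(0)\le\ldots$
\end{defn}

The state spaces for the particles and for the gaps are
\begin{align*}
\CU&:=\Big\{x\in\BR^\infty\ \Big|\ x_i\to\infty,\ \ \sum_{i=1}^\infty e^{-\alpha x_i^2}<\infty\text{ for every }\alpha>0\Big\},\\
\CV&:=\big\{z\in[0,\infty)^\infty\ \big|\ (0,z_1,z_1+z_2,\ldots)\in\CU\big\}.
\end{align*}

\begin{prop}[{\cite[Theorem~3.2]{S}}]\label{prop:exist}
Under \eqref{eq:drifts}, for each $x\in\CU$ the system \eqref{eq:CBP} started from $x$ has a weak solution, which is unique in law.
\end{prop}

Random initial conditions in $\CU$ are obtained by mixing. This proposition only serves to define the model. It rests on Girsanov's formula, which we recall in Section~\ref{sect:girsanov}.

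\subsection{Main result}

\begin{defn}
A probability measure $\pi$ on $\CV$ is a \emph{stationary gap distribution} if the solution of \eqref{eq:CBP} with $Z(0)\sim\pi$ satisfies $Z(t)\sim\pi$ for all $t\ge0$.
\end{defn}

Write $\Exp(\la)$ for the exponential distribution of rate $\la$, and $\ol g_n:=(g_1+\ldots+g_n)/n$. Throughout, we fix a real number $a$ with
\begin{equation}\label{eq:a}
a>-2\inf_{n\ge1}\ol g_n,
\end{equation}
and we set
\[
\la_k:=2(g_1+\ldots+g_k)+ka,\qquad \pi_a:=\bigotimes_{k=1}^\infty\Exp(\la_k).
\]
Since $\ol g_n\to0$, we have $a>0$. Moreover,
\begin{equation}\label{eq:lambda}
c_1k\le\la_k\le c_2k,\quad\text{where } c_1:=a+2\inf_n\ol g_n>0,\quad c_2:=a+2\|g\|.
\end{equation}

\begin{thm}[Sarantsev and Tsai \cite{ST}]\label{thm:main}
Assume \eqref{eq:drifts} and \eqref{eq:a}.

\noindent(a) We have $\pi_a(\CV)=1$, and $\pi_a$ is a stationary gap distribution.

\noindent(b) If $Z(0)\sim\pi_a$, then $\ME(Y_k(t)-Y_k(0))=-\frac a2t$ for all $t\ge0$ and $k\ge1$.
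\end{thm}

Both parts will be read off from one identity in law. Given $\zeta=(\zeta_k)_{k\ge1}\sim\pi_a$, define
\begin{equation}\label{eq:y}
y_k:=m_k-\sum_{j\ge k}\big(\zeta_j-\la_j^{-1}\big),\quad\text{where } m_k:=\sum_{j<k}\la_j^{-1}.
\end{equation}
The terms of the infinite series are independent and centered, and their variances $\la_j^{-2}$ are summable by \eqref{eq:lambda}. So the series converges a.s.\ and in $L^2$. Directly from \eqref{eq:y},
\begin{equation}\label{eq:key}
y_{k+1}-y_k=\zeta_k,\qquad\text{and}\qquad y_{N+1}\text{ is a function of }\zeta_{N+1},\zeta_{N+2},\ldots\text{ only.}
\end{equation}

\begin{thm}\label{thm:frame}
Assume \eqref{eq:drifts} and \eqref{eq:a}. Let $Z(0)\sim\pi_a$, and define $y$ by \eqref{eq:y} with $\zeta=Z(0)$. Then for every $t\ge0$,
\[
\big(Y_k(t)+y_1+\tfrac a2t\big)_{k\ge1}\eqd(y_k)_{k\ge1}.
\]
\end{thm}

\begin{exm}\label{exm:atlas}
Let $g=(\gamma,0,0,\ldots)$, so that $\la_k=2\gamma+ka$. The values $\gamma=1,0,-1$ give the Atlas model, independent Brownian motions, and the inverted Atlas model. Tsai \cite{T} proved that the Poisson process of intensity $ae^{ax}\md x$, reweighted by $e^{2\gamma x_{(1)}}$, has gaps $\pi_a$ and is stationary for $(Y_k(t)+\frac a2t)_{k\ge1}$. Under his measure $x_{(k)}-a^{-1}\log k\to0$ a.s., so it is a deterministic translate of the law of $y$. Theorem~\ref{thm:frame} thus extends his stationarity result to all square-summable drifts.
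\end{exm}

\begin{rmk}
It is conjectured in \cite{ST} that $Y_k(t)/t\to-a/2$ a.s.\ when $Z(0)\sim\pi_a$. We deduce this from Theorem~\ref{thm:frame} in Appendix~\ref{sect:appd}.
\end{rmk}

\begin{rmk}
A side remark in \cite{ST} observes that the method there still produces some solution with stationary gaps if $g$ is merely bounded, with no claim of uniqueness. This is not part of Theorem~\ref{thm:main}, and we do not treat it: our argument uses \eqref{eq:drifts}.
\end{rmk}

\subsection{Motivation and literature review}

For independent particles, distributions of the type $\pi_a$ were studied by Ruzmaikina and Aizenman \cite{RA}. With rank-based drifts, Theorem~\ref{thm:main} is the starting point for the work of Banerjee and Budhiraja on domains of attraction \cite{BB1} and on extremality \cite{BB2}.

We know of two earlier proofs. The original one \cite{ST} takes systems of $m^2$ particles with specially tuned drifts, whose stationary gaps come from the theory of reflected Brownian motion. It then establishes tail bounds uniform in $m$, extracts a convergent subsequence, and identifies the limit by passing to the limit in the collision local times and excluding ties. Part~(b) needs a further uniform integrability argument, which uses a comparison theorem. The second proof, by Tsai \cite{T}, covers the drifts of Example~\ref{exm:atlas}, and he suggests that it should extend to finitely many nonzero drifts. It starts from an invariant measure of infinite mass for a finite system, and estimates the error made in truncating this measure. For the convergence of finite systems to the infinite one, it refers back to the techniques of \cite{S,ST}.

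Several of our ingredients are borrowed. The moving frame, and the treatment of the drift as the gradient of a potential to be mollified, come from \cite{T}. Girsanov's theorem was brought to the infinite system in \cite{PP}, and to square-summable drifts in \cite{S}. Combining it with Pinsker's inequality is a standard device. Approximating infinite gradient dynamics by finite ones, with a reflecting boundary and a frozen exterior, goes back to Lang \cite{L}. Lemma~\ref{lem:gradient} is classical, going back to Kolmogorov \cite{K} in the smooth case. Proposition~\ref{prop:mirror} is a form of the known stationarity of normally reflected Brownian motion in a wedge; see \cite{W} and \cite[Section~2]{PP}. We include short proofs of both.

What we add is the centering \eqref{eq:y}, which makes a mirror placed at a particle preserve the distribution exactly, and the direct comparison in Section~\ref{sect:proof}. The first removes the need for truncation errors and uniform integrability. The second removes the need to construct and identify a limit process.

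\subsection{A heuristic description of the proof}

By \eqref{eq:key} and summation by parts, the conditional density of $y_1,\ldots,y_N$, given the remaining points, is proportional to
\[
\exp\Big(2\sum_{k=1}^N\big(g_k+\tfrac a2\big)y_k\Big)\quad\text{on}\quad\{y_1<\ldots<y_N<y_{N+1}\}.
\]
This is the equilibrium of $N$ particles with rank-based drifts $g_k+\frac a2$, kept below a fixed mirror at $y_{N+1}$. For large $N$, the particles that reach the mirror during a given time interval never hold a low rank in that interval. So the mirror can only affect how the drifts $g_k$ with large $k$ are allocated. These drifts have small $\ell^2$ norm, and reallocating them changes the law only slightly.

\subsection{Organization}
Section~\ref{sect:finite} recalls two standard lemmas and applies them to the finite system with a mirror. Section~\ref{sect:proof} proves Theorems~\ref{thm:frame} and~\ref{thm:main}. Appendix~\ref{sect:appd}, on the almost sure speed, is not needed for these proofs.

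\section{Finite Systems with a Mirror}\label{sect:finite}

From now on, fix $T>0$. We write $\dtv(\MP,\MQ):=\sup_A|\MP(A)-\MQ(A)|$ for the total variation distance.

\subsection{Change of drift}\label{sect:girsanov}
Here $W=(W_i)$ is a finite or countable family of independent Brownian motions under $\MP$.

\begin{lemma}\label{lem:girsanov}
Let $h=(h_i)$ be progressively measurable, with $\|h(t)\|$ bounded by a constant. There is a probability measure $\MQ$, equivalent to $\MP$ and equal to it on $\CF_0$, under which the processes $W_i(t)-\int_0^th_i(s)\,\md s$, $t\le T$, are independent Brownian motions. It satisfies
\[
\dtv(\MP,\MQ)^2\le\frac14\,\ME\int_0^T\|h(t)\|^2\,\md t.
\]
\end{lemma}

\begin{proof}
The continuous martingale $M(t):=\sum_i\int_0^th_i\,\md W_i$ has bounded quadratic variation $\langle M\rangle(T)=\int_0^T\|h\|^2\,\md t$. Put $\md\MQ/\md\MP:=\exp(M(T)-\frac12\langle M\rangle(T))$. The first claim is Girsanov's theorem. By Pinsker's inequality,
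$2\dtv(\MP,\MQ)^2\le\ME\log(\md\MP/\md\MQ)=\frac12\ME\langle M\rangle(T)$.
\end{proof}

We recall the usual consequence for an equation $\md X=v(X)\,\md t+\md W$, where $v$ is Borel and $\|v\|$ is bounded. Taking $h=-v(X)$ shows that the law of a solution on $[0,T]$ is that of independent Brownian motions with the same initial distribution, weighted by
\begin{equation}\label{eq:weight}
\exp\Big(\sum_i\int_0^Tv_i(X)\,\md X_i-\frac12\int_0^T\|v(X)\|^2\,\md t\Big).
\end{equation}
Conversely, this weighting produces a solution. The weight has conditional mean one given $X(0)$. Hence the law of a solution on $[0,T]$ is determined by its initial law, and two solutions are no farther apart in $\dtv$ than their initial laws. In finite dimensions $X(t)$ has a density for $t>0$, so the values of $v$ on a Lebesgue null set do not matter.

\subsection{Gradient drifts}

\begin{lemma}\label{lem:gradient}
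Let $V:\BR^N\to\BR$ be Lipschitz, and let $\mu$ be a probability measure with density proportional to $e^{2V}$. If $\md U=\nabla V(U)\,\md t+\md W$ and $U(0)\sim\mu$, then $U(T)\sim\mu$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is also smooth. By \eqref{eq:weight} and It\^o's formula, the law of $U$ has density proportional to
\[
\exp\Big(V(U(0))+V(U(T))-\frac12\int_0^T\big(\Delta V+\|\nabla V\|^2\big)(U(t))\,\md t\Big)
\]
with respect to Brownian motion started from Lebesgue measure. Both the density and the reference measure are invariant under the time reversal $t\mapsto T-t$. So $U(T)\eqd U(0)$.

In general, let $V_\eps$ be a mollification of $V$, with corresponding measure $\mu_\eps$ and solution $U^\eps$ started from $\mu_\eps$. As $\eps\to0$, we have $V_\eps\to V$ uniformly, so $\md\mu_\eps/\md\mu\to1$ uniformly. Also, $\nabla V_\eps\to\nabla V$ boundedly and a.e. Lemma~\ref{lem:girsanov} with $h=(\nabla V-\nabla V_\eps)(U^\eps)$ turns $U^\eps$ into a solution with drift $\nabla V$ started from $\mu_\eps$. Before this change of measure, $U^\eps(t)\sim\mu_\eps$ for all $t$, by the smooth case. Therefore
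\[
\dtv\big(\Law U(T),\mu\big)\le2\dtv(\mu_\eps,\mu)+\Big(\frac T4\int\|\nabla V-\nabla V_\eps\|^2\,\md\mu_\eps\Big)^{1/2}\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The mirrored system}

Fix $N\ge1$. For $u\in\BR^N$, write $|u|:=(|u_1|,\ldots,|u_N|)$, and let $r(u)$ be the nondecreasing rearrangement of $-|u|$. Take independent $\zeta_k\sim\Exp(\la_k)$, $k\le N$, and a weak solution $U$ on $[0,T]$ of the following equation with bounded drift:
\begin{equation}\label{eq:U}
\md U_i=-\sgn(U_i)\big(b_i(-|U|)+\tfrac a2\big)\md t+\md W_i,\qquad U_i(0)=-(\zeta_i+\ldots+\zeta_N),\quad i\le N.
\end{equation}
We regard $-|U_1|,\ldots,-|U_N|$ as particles below a mirror at the origin.

\begin{prop}\label{prop:mirror}
We have $r(U(T))\eqd U(0)$.
\end{prop}

\begin{proof}
The function $V(u):=\sum_{k=1}^N(g_k+\frac a2)r_k(u)$ is Lipschitz, and is invariant under permutations and sign changes of the coordinates. Outside finitely many hyperplanes, $\nabla V$ is the drift in \eqref{eq:U}. Consider the chamber $C:=\{u_1<\ldots<u_N<0\}$. With $u_{N+1}:=0$ and $\la_0:=0$, we have on $C$
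\[
2V(u)=\sum_{k=1}^N(\la_k-\la_{k-1})u_k=-\sum_{k=1}^N\la_k(u_{k+1}-u_k).
\]
Thus $U(0)$ has density proportional to $e^{2V}1_C$.

Let $S$ be a uniformly random signed permutation matrix, chosen at time zero independently of everything else. The images of $C$ under these matrices tile $\BR^N$ up to a null set, so $SU(0)$ has density proportional to $e^{2V}$ on $\BR^N$. By the invariance of $V$, we have $\md(SU)=\nabla V(SU)\,\md t+\md(SW)$, and $SW$ is a Brownian motion. Lemma~\ref{lem:gradient} gives $SU(T)\eqd SU(0)$. Now apply $r$ to both sides, noting that $r(Su)=r(u)$ and $r(U(0))=U(0)$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:frame} and~\ref{thm:main}}\label{sect:proof}

\subsection{Proof of Theorem~\ref{thm:frame}}
The claim for $t=0$ follows from \eqref{eq:key}. We prove it for $t=T$.

\medskip
{\it Step 1: growth of $y$.} The difference $m_k-y_k$ is the tail of an a.s.\ convergent series, and $m_k\ge c_2^{-1}\log k$ by \eqref{eq:lambda}. Hence
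\begin{equation}\label{eq:growth}
\liminf_{k\to\infty}\frac{y_k}{\log k}\ge\frac1{c_2}>0\quad\text{a.s.}
\end{equation}

\medskip
{\it Step 2: two processes.} Fix integers $N\ge K\ge1$, and take $U$ from \eqref{eq:U}. Enlarge the probability space by $\CF_0$-measurable variables $\zeta_j\sim\Exp(\la_j)$ and Brownian motions $W_j$, for $j>N$, independent of each other and of everything else. Define $y$ by \eqref{eq:y}, and move the mirror to $y_{N+1}$:
\[
\xi_i(t):=y_{N+1}-|U_i(t)|,\quad i\le N.
\]
By \eqref{eq:key}, we have $\xi_i(0)=y_{N+1}+U_i(0)=y_i$, and $y_{N+1}$ is independent of $U$. So Proposition~\ref{prop:mirror} gives
\begin{equation}\label{eq:exact}
\big(\xi_{(k)}(T)\big)_{k\le N}\eqd(y_k)_{k\le N}.
\end{equation}
Next, define infinitely many particles that use the drifts of $\xi$ but ignore the mirror:
\begin{equation}\label{eq:eta}
\eta_i(t):=y_i+\int_0^t\big(\beta_i(s)+\tfrac a2\big)\md s+W_i(t),\qquad
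\beta_i(s):=\begin{cases}b_i(\xi(s)),&i\le N,\\0,&i>N.\end{cases}
\end{equation}
Put $R_i:=(\|g\|+\frac a2)T+\max_{t\le T}|W_i(t)|$. By \eqref{eq:U} and \eqref{eq:eta}, for all $t\le T$,
\begin{equation}\label{eq:range}
|\xi_i(t)-y_i|\le R_i\quad(i\le N),\qquad|\eta_i(t)-y_i|\le R_i\quad(i\ge1).
\end{equation}
If $y_i+R_i<y_{N+1}$, then $i\le N$, and $U_i$ stays negative on $[0,T]$ by \eqref{eq:range}. Comparing \eqref{eq:U} with \eqref{eq:eta}, and using $b(-|U|)=b(\xi)$, we get
\begin{equation}\label{eq:agree}
y_i+R_i<y_{N+1}\quad\Longrightarrow\quad i\le N\ \text{ and }\ \xi_i=\eta_i\text{ on }[0,T].
\end{equation}

\medskip
{\it Step 3: the lowest $K$ ranks agree.} The $R_i$ are i.i.d.\ with Gaussian tails, so $R_i=O(\sqrt{\log i})$ a.s.\ by the Borel--Cantelli lemma. With \eqref{eq:growth}, this gives $y_i-R_i\to\infty$ a.s. In particular, $\eta(t)$ is rankable for all $t\le T$. Define
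\[
\ell:=\max_{i\le K}(y_i+R_i),\qquad I:=\{i\mid y_i-R_i\le\ell\},\qquad A:=\Big\{\max_{i\in I}(y_i+R_i)<y_{N+1}\Big\}.
\]
The set $I$ is a.s.\ finite, $y_k\to\infty$ a.s., and the law of the sequence $(y_i,R_i)_{i\ge1}$ does not depend on $N$. Therefore
\begin{equation}\label{eq:eps}
\eps_{K,N}:=\MP(A^c)\to0\quad\text{as }N\to\infty,\text{ for each fixed }K.
\end{equation}
Let $t\le T$. By \eqref{eq:range}, each of the configurations $\xi(t)$ and $\eta(t)$ has at least $K$ particles in $(-\infty,\ell]$, and every particle there has its name in $I$. On $A$, by \eqref{eq:agree}, each name in $I$ has the same position in both configurations. We conclude:
\begin{equation}\label{eq:ranks}
\text{on }A,\quad \mP_{\xi(t)}(k)=\mP_{\eta(t)}(k)\ \text{ and }\ \xi_{(k)}(t)=\eta_{(k)}(t)\quad\text{for all }k\le K,\ t\le T.
\end{equation}

\medskip
{\it Step 4: correcting the drift.} Let $h(t):=b(\eta(t))-\beta(t)$ and $\tau_K:=(\sum_{k>K}g_k^2)^{1/2}$. We always have $\|h(t)\|\le2\|g\|$. On $A$, by \eqref{eq:ranks}, the vectors $b(\eta(t))$ and $\beta(t)$ carry $g_1,\ldots,g_K$ in the same coordinates, and the rest of each vector has norm at most $\tau_K$. So $\|h(t)\|\le2\tau_K$ on $A$. The measure $\MQ$ given by Lemma~\ref{lem:girsanov} thus satisfies
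\begin{equation}\label{eq:tv}
\dtv(\MP,\MQ)^2\le T\big(\tau_K^2+\|g\|^2\eps_{K,N}\big).
\end{equation}
Under $\MQ$, the drift of $\eta_i$ is $b_i(\eta)+\frac a2$. Hence $(\eta_i(t)-y_1-\frac a2t)_{i\ge1}$ solves \eqref{eq:CBP} on $[0,T]$, with initial gaps $\zeta\sim\pi_a$. Such a solution is unique in law (Section~\ref{sect:girsanov}), and $y_1$ is a function of its initial gaps. So the law of $(\eta_{(k)}(T))_{k\ge1}$ under $\MQ$ is the law of $(Y_k(T)+y_1+\frac a2T)_{k\ge1}$ in the statement of the theorem. By \eqref{eq:tv}, \eqref{eq:ranks} and \eqref{eq:exact}, for every $n\le K$,
\[
\dtv\Big(\Law\big(Y_k(T)+y_1+\tfrac a2T\big)_{k\le n},\ \Law(y_k)_{k\le n}\Big)
\le\sqrt{T\big(\tau_K^2+\|g\|^2\eps_{K,N}\big)}+\eps_{K,N}.
\]
The left-hand side depends on neither $N$ nor $K$. Let $N\to\infty$ and then $K\to\infty$. By \eqref{eq:eps} and \eqref{eq:drifts}, the left-hand side is zero. As $n$ is arbitrary, the theorem follows.\qed

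\subsection{Proof of Theorem~\ref{thm:main}, Part (a)}
The configuration $(0,\zeta_1,\zeta_1+\zeta_2,\ldots)$ equals $(y_k-y_1)_{k\ge1}$. It lies in $\CU$ a.s.\ by \eqref{eq:growth}, because $\sum_ke^{-\alpha(\log k)^2}<\infty$ for all $\alpha>0$. So $\pi_a(\CV)=1$. Taking differences of consecutive coordinates in Theorem~\ref{thm:frame} gives $Z(t)\eqd\zeta\sim\pi_a$.\qed

\subsection{Proof of Theorem~\ref{thm:main}, Part (b)}
Since $Y_k(0)=y_k-y_1$, we have
\[
Y_k(t)-Y_k(0)+\tfrac a2t=\big(Y_k(t)+y_1+\tfrac a2t\big)-y_k.
\]
By Theorem~\ref{thm:frame}, the two terms on the right have the same law. They are integrable because $y_k\in L^2$, so their difference has mean zero.\qed

\appendix
\section{}\label{sect:appd}

We show that the mean speed in Theorem~\ref{thm:main}(b) is also the almost sure speed.

\begin{prop}
Assume \eqref{eq:drifts} and \eqref{eq:a}, and let $Z(0)\sim\pi_a$. Then for each $k$, we have $Y_k(t)/t\to-a/2$ a.s.\ as $t\to\infty$.
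\end{prop}

\begin{proof}
Put $\widehat Y_j(t):=Y_j(t)+y_1+\frac a2t$. For integers $n\ge0$ and $j\ge1$, let
\[
R_j^n:=\|g\|+\tfrac a2+\max_{0\le s\le1}|W_i(n+s)-W_i(n)|,\quad\text{where } i=\mP_{X(n)}(j).
\]
The permutation $\mP_{X(n)}$ is $\CF_n$-measurable. So $(R^n_j)_{j\ge1}$ is an i.i.d.\ sequence, independent of $\CF_n$, whose law does not depend on $n$. For $t\in[n,n+1]$,
\[
\inf_{j\ge1}\big(\widehat Y_j(n)-R_j^n\big)\le\widehat Y_k(t)\le\widehat Y_k(n)+\max_{j\le k}R_j^n.
\]
By Theorem~\ref{thm:frame}, the law of each of these two bounds does not depend on $n$. We check their integrability at $n=0$, where $\widehat Y_j(0)=y_j$. For the upper bound it is clear. The lower bound is at most $y_1$ and at least
\[
-\sup_{j\ge1}|y_j-m_j|-\sum_{j\ge1}(R_j^0-m_j)_+.
\]
The supremum is in $L^2$ by Doob's maximal inequality. The sum is integrable, since for $\theta:=2c_2$ we have $\ME(R_j^0-m_j)_+\le\theta^{-1}e^{-\theta m_j}\ME e^{\theta R_1^0}=O(j^{-2})$.

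By the Borel--Cantelli lemma, a sequence of identically distributed integrable random variables is $o(n)$ a.s. Applying this to both bounds gives $\widehat Y_k(t)/t\to0$ a.s.
\end{proof}

\end{document}
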